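\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\G{{\mathcal G}}
\def\diag{\operatorname{diag}}
\def\ord{\operatorname{ord}}
\def\Gr{\operatorname{Gr}}
\def\p{\partial}
\def\t{\theta}
\def\vt{\vartheta}
\def\T{\Theta}
\def\e{\varepsilon}
\def\de{\delta}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\la{\lambda}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Minimal sets of gradients of odd theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Grushevsky and Salvati Manni, for $g\ge3$ the $2^{g-1}(2^g-1)$ gradients of odd theta functions determine a generic principally polarized abelian variety with its level $(4,8)$ structure. We prove that $g(2g+1)$ suitably chosen gradients already do so, and that fewer never do. To recover the abelian variety alone, an explicit set of $\lfloor 3(g+1)/2\rfloor$ gradients is enough. This number is optimal for every $g\ne3$.
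\end{abstract}
\maketitle

\section{Definitions and notations}
Let $g\ge2$ and $N:=g(g+1)/2$. We write $\H_g$ for the Siegel upper half-space, $X_\tau:=\C^g/(\Z^g+\tau\Z^g)$ for the principally polarized abelian variety (ppav) with period matrix $\tau$, and $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ for elements of $\Gamma_g:={\rm Sp}(2g,\Z)$. The principal congruence subgroups are denoted $\Gamma_g(k)$, and $\Gamma_g(4,8)\subset\Gamma_g(4)$ is defined by $\diag B\equiv\diag C\equiv0\bmod 8$. We put $\A_g:=\H_g/\Gamma_g$ and $\A_g^{4,8}:=\H_g/\Gamma_g(4,8)$, and let $\F_g$ be the function field of $\A_g^{4,8}$.

A {\it characteristic} is a vector $m=[\e,\de]\in\Z_2^{2g}$, with entries represented by $0$ and $1$. Its parity is that of $\e\cdot\de$, and its theta function is
$$
\t_m(\tau,z):=\sum_{x\in\Z^g+\e/2}\exp\pi i\left(x^t\tau x+2x^t(z+\de/2)\right).
$$
The symplectic form on $\Z_2^{2g}$ is denoted $\langle\ ,\ \rangle$, and $\Gamma_g$ acts affinely by
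$$
\gamma m:=[D\e-C\de+\diag(CD^t),\ -B\e+A\de+\diag(AB^t)].
$$
For odd $m$ the {\it gradient} $\psi_m(\tau):=d_z\t_m(\tau,0)$ is a linear form on $\C^g$. Written as a column, it satisfies (see \cite{ig})
\begin{equation}\label{trans}
\psi_{\gamma m}(\gamma\tau)=\chi_m(\gamma)\det(C\tau+D)^{1/2}(C\tau+D)\psi_m(\tau),\qquad\chi_m(\gamma)^8=1.
\end{equation}
For even $m$ the same formula without the matrix factor holds for $\t_m(\tau,0)$. On $\Gamma_g(4,8)$ the multiplier $\chi_m$ does not depend on $m$. On $\Gamma_g(2)$ we have, with a sign independent of $m$,
\begin{equation}\label{chi2}
\chi_m(\gamma)^2=\pm(-1)^{(\e\cdot\diag B+\de\cdot\diag C)/2}.
\end{equation}

Let $S$ be a set of at least $g$ odd characteristics, and let $U_S(\tau)\subset\C^S$ be the image of $w\mapsto(\psi_m(w))_{m\in S}$. Its Pl\"ucker coordinates are the Jacobian determinants $p_I:=\det(\psi_m)_{m\in I}$ for $I\subset S$, $|I|=g$. They are cusp forms of weight $\frac g2+1$, and are not identically zero \cite{sm83}. We thus have a rational map
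$$
\P grTh_S:\A_g^{4,8}\dashrightarrow\Gr(g,|S|),\qquad\tau\mapsto U_S(\tau).
$$
Let $\K_S\subset\F_g$ be the function field of its image. The map is generically injective exactly when $\K_S=\F_g$. We say that $S$ {\it determines the generic ppav} if $\K_S\supset\C(\A_g)$, that is, if the projection to $\A_g$ factors rationally through $\P grTh_S$.

The main theorem of Grushevsky and Salvati Manni \cite{gsm} says that for $g\ge3$ the map $\P grTh_S$ is generically injective when $S$ consists of all odd characteristics. We find how many of them are needed.

\begin{thm}\label{thm1}
For every $g\ge3$ the smallest cardinality of a set $S$ for which $\P grTh_S$ is generically injective on $\A_g^{4,8}$ is $g(2g+1)$.
\end{thm}

Most of these gradients serve only to fix the level structure. Theorem \ref{thm1} will follow from

\begin{thm}\label{thm2}
For every $g\ge2$ there is an explicit set of $\lfloor3(g+1)/2\rfloor$ odd characteristics that determines the generic ppav. For $g\ne3$ no smaller set does.
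\end{thm}

For example, in genus $10$ there are $523776$ gradients, of which $16$ recover the ppav and $210$ recover its level structure as well. For $g=3$ the minimum in theorem \ref{thm2} is five or six, and we do not know which.

\begin{rem}
The classical model for theorem \ref{thm2} is Aronhold's reconstruction of a plane quartic from seven of its bitangents \cite{ar}. Caporaso and Sernesi \cite{cs1}, \cite{cs2} recover a generic curve from the set of all its theta hyperplanes, which are the gradients projectivized one at a time. As in \cite{gsm}, our gradients are labeled and are not projectivized separately. In \cite{gsm2} the analogous maps of level $(4k,8k)$, $k>1$, are shown to be embeddings. The proofs in \cite{gsm} and \cite{gsm2} rest on Riemann's addition formula, and use exponentially many gradients.

We argue instead by induction on $g$, along a boundary divisor of $\A_g^{4,8}$. Its image, taken in the sense of valuations, turns out not to be uniruled, and so cannot be the image of an exceptional divisor. This lets us compute the degree of $\P grTh_S$ without knowing its indeterminacy locus. Such a use of non-ruledness goes back to Matsusaka and Mumford \cite{mm}.
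\end{rem}

Below, a {\it general} period matrix is one outside a countable union of proper analytic subsets. Then $X_\tau$ is simple, its N\'eron--Severi group is generated by the polarization, its theta divisor is smooth, and the Gauss map of this divisor is finite of degree $g!$. Square brackets around a vector denote its projectivization. We will repeatedly use the fact that a non-trivial valuation lowers transcendence degree when we pass to its residue field.

\section{The set $S_g$}
Let $m_1,\dots,m_6$ be the odd characteristics of genus two. Any five of them are affinely independent, and the sum of any three is even. For $\eta_{jk}:=m_j+m_k$ the function $\langle\,\cdot\,,\eta_{jk}\rangle$ takes one value on $m_j,m_k$ and the other value on the remaining four. In subscripts we abbreviate $m_j$ to $j$.

We regard a characteristic as one of any higher genus by appending zeros. Let $\mathsf e_j$ (resp.\ $\mathsf d_j$) have its only non-zero entry in the position $\e_j$ (resp.\ $\de_j$). Put $n:=m_1+m_3+m_4$, and define the odd characteristics
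$$
a_j:=m_1+\mathsf e_j\quad(j\ge3),\qquad c_j:=n+\mathsf e_{j-1}+\mathsf e_j+\mathsf d_j\quad(j\ge5\ {\rm odd}).
$$
Our sets are
$$
S_g:=\{m_1,\dots,m_5\}\cup\{a_j\}_{j\le g}\cup\{c_j\}_{j\le g},
$$
$$
R_g:=S_g\setminus\{m_5\},\qquad I_g:=\{m_1,m_2,a_3,\dots,a_g\}.
$$
For $g\ge3$ we have $|S_g|=\lfloor3(g+1)/2\rfloor$. Let $J:=\{3,4,6,8,10,\dots\}$. Then $S_g$ is an affine basis of the subspace
\begin{equation}\label{span}
\{[\e,\de]\ |\ \de_j=0\ \text{for all}\ j\in J,\ j\le g\}.
\end{equation}

We will see in a moment that the $\psi_\b$, $\b\in I_g$, form a basis for general $\tau$. Let $\p_\b$ be the dual basis of constant vector fields, and write
$$
\psi_m=\sum_{\b\in I_g}P_{m\b}\psi_\b,\qquad m\in S_g\setminus I_g.
$$
The entries of $P$ are affine coordinates on the grassmannian, and generate $\K_g:=\K_{S_g}$. We denote by $Y_g$ the closure of the image of $\P grTh_{S_g}$, and by $T=T(\tau)$ the image of $dP$.

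For $b\in\C^g$ put $\t(b):=\t_{m_1}(\tau,b)$ and $\vt_m(b):=\t_m(\tau,2b)$, and let $\T\subset X_\tau$ be the divisor of $\t$. For every $\tau$ the $\vt_m$ are linearly independent sections of $4\T$. For $m\in S_g\setminus I_g$ define
$$
f_m:=\vt_m-\sum_\b P_{m\b}\vt_\b,\qquad G_m:=\t\,df_m-4f_m\,d\t=\sum_\b G_{m\b}\psi_\b.
$$
Thus $f$ is the image of the vector $(\vt_m)_{m\in S_g}$ in $Q:=\C^{S_g}/U_{S_g}$, and $G$ is a section of $5\T$ with values in the tangent space $Q\otimes(\C^g)^*$ of the grassmannian. We write $\bar e_m\in Q$ for the images of the coordinate vectors.

A characteristic $\eta=[\e,\de]$ also stands for the point $(\tau\e+\de)/2$. Up to nowhere vanishing factors, translation by $\eta$ turns $\t_m$ into $\t_{m+\eta}$, and the vector $(\vt_m)$ into $((-1)^{\langle m,\eta\rangle}\vt_m)$. Since $\sum_{m\in S_g}\bar e_m\otimes\psi_m=0$, we get
\begin{equation}\label{df}
f(\eta)=0,\qquad df(\eta)={\rm const}\cdot\sum_{m\in S'}\bar e_m\otimes\psi_m,
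\end{equation}
where the constant is non-zero and $S'$ is either level set of $\langle\,\cdot\,,\eta\rangle$ in $S_g$. In particular $f$, being odd, vanishes to order at least three at the origin.

\smallskip
The functions $f$ and $G$ of genus $h:=g-1$ describe $P$ near the boundary (see \cite{gh} for such degenerations of gradients). Write
$$
\tau=\begin{pmatrix}\tau'&2b\\2b^t&\tau_{gg}\end{pmatrix},\qquad q:=\exp(\pi i\tau_{gg}/4),
$$
and let $m'$ be $m$ with $\e_g,\de_g$ deleted. Then
\begin{equation}\label{fj}
\t_m(\tau,z)=\sum_{k\equiv\e_g\,(2)}i^{k\de_g}q^{k^2}e^{\pi ikz_g}\t_{m'}(\tau',z'+kb).
\end{equation}
For $m\in S_h$, $a:=a_g$ and (if $g\notin J$) $c:=c_g$ this gives
\begin{equation}\label{psi}
\begin{aligned}
\psi_m&=\psi_m(\tau')+q^4(d\vt_m+4\pi i\vt_m\,dz_g)+O(q^{16}),\\
\psi_a&=2q(d\t+\pi i\t\,dz_g)+O(q^9),\\
\psi_c&=2iq(d\t_{c'}+\pi i\t_{c'}\,dz_g)+O(q^9),
\end{aligned}
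\end{equation}
with the right-hand sides evaluated at $(\tau',b)$. By induction $I_g$ gives a basis. Solving for $P$, with $\b\in I_h$ and $\rho:=\t_{c'}/\t$, we find
\begin{equation}\label{P}
\begin{aligned}
P_{m\b}&=P_{m\b}(\tau')+q^4G_{m\b}/\t+O(q^8),& P_{ma}&=2q^3f_m/\t+O(q^7),\\
P_{c\b}&=2iq\,\t\,\p_\b\rho+O(q^5),& P_{ca}&=i\rho+O(q^4).
\end{aligned}
\end{equation}
In particular no entry of $P$ vanishes identically.

\smallskip
For $\gamma\in\Gamma_g$ let $\ell_\gamma(m)\in\{0,1\}$ be the entry $\e_g$ of $\gamma m$. If $(s,r)$ is the last row of $\gamma$ modulo 2, which can be any non-zero vector, then
\begin{equation}\label{ell}
\ell_\gamma([\e,\de])\equiv r\cdot\e+s\cdot\de+r\cdot s.
\end{equation}
The translation $\tau_{gg}\mapsto\tau_{gg}+2$ multiplies $\t_m$ by $i^{\e_g}$. Conjugating it by $\gamma$, we get $t_\gamma\in\Gamma_g(2)$ whose multipliers are $i^{\ell_\gamma(m)}$, up to a common sign.

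Let $\Gamma_S\supset\Gamma_g(2)$ be the group fixing each element of $S$, and let $\E_g\subset\F_g$ be the field of invariants of $\Gamma_{S_g}$. Our main task is to prove that $\K_g\supset\E_g$.

\begin{lm}\label{mult}
On $\Gamma_{S_g}$ we have $\chi_m^4=1$ for all $m\in S_g$, and $\chi_n^2=\chi_1^2\chi_3^2\chi_4^2$. The multipliers map both $\Gamma_g(2)$ and $\Gamma_{S_g}$ onto $\mu_4^{S_g}/\mu_4$, where $\mu_4$ is the group of fourth roots of unity.
\end{lm}
\begin{proof}
The group $\Gamma_{S_g}$ fixes (\ref{span}) pointwise. It is therefore generated by $\Gamma_g(2)$ and the matrices $\left(\begin{smallmatrix}1&0\\C&1\end{smallmatrix}\right)$ with $C$ supported on $J\times J$ and $\diag C=0$. For $\Gamma_g(2)$ the identities follow from (\ref{chi2}). The other generators have $\chi_m^2=1$ on (\ref{span}): exchanging $\e$ and $\de$ turns them into $\tau\mapsto\tau-C$, which fixes the corresponding series term by term.

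Since $S_g$ is affinely independent, for each $m\in S_g$ some $\ell_\gamma$ takes one value at $m$ and the other value on the rest of $S_g$. The corresponding $t_\gamma$ generate $\mu_4^{S_g}/\mu_4$.
\end{proof}

\begin{lm}\label{galois}
Suppose that $S$ determines the generic ppav, and that either $S\supset S_g$ or $\P grTh_S$ is dominant. Then $\K_S$ is the field of invariants of
$$
H_S:=\{\gamma\in\Gamma_S\ |\ \chi_m(\gamma)\ \text{is the same for all}\ m\in S\}.
$$
\end{lm}
\begin{proof}
In both cases only scalar diagonal matrices preserve a general $U_S(\tau)$. By Galois theory it is then enough to show that if $\gamma$ acts trivially on $\K_S$, it fixes each $m\in S$. For such $\gamma$ the subspaces $U_S$ and $U_{\gamma S}$ differ by a constant diagonal matrix. Applying $t_{\gamma'}$, we see that for each $\ell=\ell_{\gamma'}$ the number $i^{\ell(m)-\ell(\gamma m)}$ is independent of $m\in S$. If $\ell$ is non-constant on $S$, this forces $\ell(m)=\ell(\gamma m)$. The linear parts of such $\ell$ span the dual of $\Z_2^{2g}$, so $\gamma m=m$.
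\end{proof}

We will need holomorphic forms on a smooth projective model of $\H_g/H$, for a congruence subgroup $H$. Cusp forms of weight $g+1$ give $N$-forms on it \cite{fr}, and all $H$-invariant holomorphic forms of degree less than $N$ extend to it \cite{fp}.

We also use a construction of Salvati Manni \cite{sm87}, \cite{dfgps}. The wedge product of $g-1$ gradients is a vector in $\C^g$. Contracting $d\tau:=\bigwedge d\tau_{jk}$ with the symmetric product of two such vectors gives an $(N-1)$-form $\omega$. If $\gamma$ fixes all the characteristics involved, with the same multiplier $\zeta$, then (\ref{trans}) gives
\begin{equation}\label{omega}
\gamma^*\omega=\zeta^{2g-2}\omega.
\end{equation}

\begin{lm}\label{gentype}
If $\K_g\supset\E_g$, then $Y_g$ is of general type.
\end{lm}
\begin{proof}
By the last two lemmas $Y_g$ is birational to $\H_g/H_{S_g}$, and the common multiplier satisfies $\zeta^4=1$ and $\chi_n^2=\zeta^2$. For even $g$ the $p_I\,\t_n(\tau,0)^g$ are thus cusp forms of weight $g+1$ for $H_{S_g}$, and their ratios generate $\K_g$.

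For odd $g$ the forms $\omega$ are invariant. The $N$ forms built from the gradients in a given $I\subset S_g$, $|I|=g$, have determinant ${\rm const}\cdot p_I^{g^2-1}(d\tau)^{\otimes(N-1)}$. These pluricanonical forms define a generically finite map.
\end{proof}

\section{Genus two}
For the curve $y^2=\prod_{j=1}^6(x-\la_j)$, Thomae's formula for derivatives (\cite{th}, see also \cite{be}) says that in a suitable basis
\begin{equation}\label{thomae}
\psi_j=\kappa_j\,(1,\la_j),\qquad\kappa_j^8={\rm const}\cdot\prod_{k\ne j}(\la_j-\la_k)^{-2}.
\end{equation}

\begin{lm}\label{two}
We have $\K_2\supset\E_2$, and $\psi_1,\dots,\psi_5$ have rank two everywhere on $\H_2$. Any four odd characteristics determine the generic ppav, and the corresponding hypersurface in $\Gr(2,4)$ is not invariant under rescaling any one coordinate.
\end{lm}
\begin{proof}
By (\ref{thomae}) five gradients give $\la_1,\dots,\la_5$ up to a projectivity. They then give the five numbers $(\la_j-\la_6)^2$ up to a common factor, and so $\la_6$. Thus they determine the level two structure. The rank statement follows from (\ref{thomae}) for Jacobians. For a product, each factor carries three non-zero gradients.

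Four gradients give $\la_1,\dots,\la_4$ and the point $[y_j^2]\in\P^3$, where $y_j:=(\la_j-\la_5)(\la_j-\la_6)$. The point $[y_j]$ lies in the plane
$$
\sum_{j\le4}y_j\prod_{k\le4,\,k\ne j}(\la_j-\la_k)^{-1}=0.
$$
All coefficients here are non-zero. So generically $[y_j^2]$ determines $[y_j]$, and hence $\{\la_5,\la_6\}$. For the same reason a single $y_j$ cannot be rescaled.
\end{proof}

Now let $\tau\in\H_2$ be general and $X:=X_\tau$. In the next lemma $[f]$ is the classical projection of the Weddle surface from a node, but we prove what we need. Let $\T_j$ be the divisor of $\t_j$, so that $\T=\T_1$, and put $\bar e_6:=0$. We write $\nu$ for linear forms vanishing on $T$.

\begin{lm}\label{weddle}
{\rm(a)} The section $G\bmod T$ has finitely many zeros on $X$.

{\rm(b)} The map $[f]:X\dashrightarrow\P^2$ is dominant. The vector $f$ vanishes simply along $\T_6$, and $[f]$ maps $\T_6$ onto a smooth conic.

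{\rm(c)} For general $\nu$, the map $[f]$ and the function $\t\,\nu(G)^3/f_3^4$ generate $\C(X/\pm1)$.
\end{lm}
\begin{proof}
On $\T_j$ the sections $\vt_1,\dots,\vt_6$ have degree 8 and vanish at the six points $0,\eta_{jk}$. They therefore span a space of dimension at most two, and the values of the vector $(\vt_k)$ on $\T_j$ lie in a plane in $\C^6$. Its derivative along $\T_j$ at $\eta_{jk}$ is proportional to $(\psi_l(w))_l$, where $\psi_k(w)=0$, with the sign of the $j$-th entry changed. So the plane is $U_{\{m_1,\dots,m_6\}}$ with that sign changed. Hence
\begin{equation}\label{ontheta}
f|_{\T_j}=2\vt_j\bar e_j,\qquad\operatorname{div}(\vt_j|_{\T_j})=3\cdot(0)+\sum_{k\ne j}(\eta_{jk}).
\end{equation}
The triple zero occurs because $\vt_j|_{\T_j}$ is odd with zero derivative at the origin.

Note also that no non-zero symmetric effective divisor $\Delta\not\supset\T$ satisfies $\Delta|_\T\le3\cdot(0)$. Indeed, by degree $\Delta$ would be a translate of $\T$ by a point of order two, and such a translate meets $\T$ in two distinct points.

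(a) On $\T$ we have $G=-8\vt_1\bar e_1\otimes d\t$. The space $\bar e_1\otimes(\C^2)^*$ is the kernel of the differential of forgetting $m_1$. By lemma \ref{two} it meets $T$ trivially, and its sum with $T$ does not contain $\bar e_k\otimes\psi_k$ for $2\le k\le5$. So $G\bmod T$ cuts on $\T$ the divisor in (\ref{ontheta}). By (\ref{df}) the linear part of $G$ at $\eta_{1k}$ is proportional to
$$
w\mapsto\psi_k(w)\,(\bar e_1\otimes\psi_1-3\bar e_k\otimes\psi_k)-4\psi_1(w)\,\bar e_1\otimes\psi_k,
$$
which is injective modulo $T$. Thus the $\eta_{1k}$ are isolated zeros, and by the remark above there is no curve of zeros.

(b) For $j<k\le5$ the linear part of $f$ at $\eta_{jk}$ has image $\C\bar e_j+\C\bar e_k$. So these ten points are isolated zeros of $f$, and the closure of the image of $[f]$ contains ten lines. Hence $[f]$ is dominant.

By (\ref{ontheta}) we have $f=\t_6f^\circ$, and by (\ref{df}) $f^\circ(\eta_{j6})$ is a non-zero multiple of $\bar e_j$. As $f^\circ$ vanishes doubly at the origin and $[f]$ is even, the image of $\T_6$ has degree at most $(6-2)/2=2$. It contains $[\bar e_1],\dots,[\bar e_5]$, no three of which are collinear. It is thus the conic $Z$ through these points.

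(c) By the remark above $f^\circ$ has no curve of zeros. So $[f]$ has degree at most $18-10-4=4$ on $X$, and at most two on $X/\pm1$.

By (\ref{ontheta}) the quadratic part of $f^\circ$ at the origin sends the tangent direction of $\T_j$ to $[\bar e_j]$ for $j\le5$. So the exceptional curve over the origin also maps onto $Z$. Therefore the degree on $X/\pm1$ is two, and both normalized valuations $\ord_{\T_6}$ and $\frac12{\rm mult}_0$ of $\C(X/\pm1)$ restrict to $\ord_Z$. On $\t\nu(G)^3/f_3^4$ the first equals $-4$ by (a), while the second is at least $(1+9-12)/2=-1$. So this function does not lie in $\C(\P^2)$.
\end{proof}

\section{$f$'s and $G$'s in higher genus}
In this section $\tau\in\H_h$ is general and $h\ge3$.

\begin{lm}\label{ftheta}
The function $f_3$ is not identically zero on $\T$, and $f|_\T$ has differential of rank at least two at $\eta_{12}$. The closure of $[f](\T)$ contains $[\bar e_5]$, and for $h=3$ it is all of $\P^2$.
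\end{lm}
\begin{proof}
The tangent space to $\T$ at $\eta_{12}$ is $\ker\psi_2$. One level set of $\langle\,\cdot\,,\eta_{12}\rangle$ in $S_h$ is $\{m_3,m_4,m_5\}$, so $df(\eta_{12})$ is proportional to $\sum_{k=3}^5\bar e_k\otimes\psi_k$. The rank of $\psi_2,\dots,\psi_5$ is $\min(h,4)$: by (\ref{psi}) and the independence of the $\vt_k$, it grows with the genus until it is maximal. This proves everything except the last claim for $h=3$.

In that case the closure of $[f](\T)$ contains the line $\P(df(\ker\psi_2))$. If it were equal to this line, the non-zero section $\det(\vt_k,\psi_k)_{2\le k\le5}$ of $4\T$ would be divisible by $\t_{m_1}$ for all $\tau$. Its divisor is invariant under the group fixing $m_2,\dots,m_5$. By Witt's theorem this group moves $m_1$ to each of the six characteristics $m_j$, $m_j+\mathsf e_3$, $m_j+\mathsf d_3$ with $j=1,6$. But a section of $4\T$ cannot vanish on six theta divisors.
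\end{proof}

To pass from odd $h$ to $h+2$ we use period matrices
$$
\begin{pmatrix}\tau'&2b_1&2b_2\\2b_1^t&t_1&t_{12}\\2b_2^t&t_{12}&t_2\end{pmatrix},\qquad e^{\pi it_j/4}=\la q_j,\quad e^{\pi it_{12}/2}=y,
$$
and let $\la\to0$ with $\tau',b_j,q_j,y$ fixed and general. We call the elements of $S_h$ {\it old}, and $a_{h+1},a_{h+2}$ and $c:=c_{h+2}$ {\it new}. Using (\ref{fj}) twice, we see that $\la^{-2}\psi_c$ tends to
$$
2iq_1q_2\sum_\pm y^{\pm1}\bigl(d\t_n+\pi i\,\t_n\,(dz_{h+2}\pm dz_{h+1})\bigr)(\tau',b_2\pm b_1).
$$
The other gradients have the leading terms given by (\ref{psi}) in each new variable. Put $F_m:=f_m/\t^4$, an odd rational function on the abelian variety, and
$$
u_j:=q_j\t(b_j),\qquad\a:=iq_1q_2y\,\t_n(b_1+b_2),
$$
$$
W_\b:=\p_\b\log\t_n(b_1+b_2)-\p_\b\log\t(b_1)-\p_\b\log\t(b_2).
$$
For old $m,\b$ we then have $P_{m\b}\to P_{m\b}(\tau')$, and
\begin{equation}\label{Pi}
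\begin{gathered}
\la^{-3}P_{m,a_{h+j}}\to2u_j^3F_m(b_j),\\
\la^{-1}P_{c,a_{h+j}}\to\a/u_j+\dots,\qquad\la^{-2}P_{c\b}\to2\a W_\b+\dots,
\end{gathered}
\end{equation}
where the dots stand for terms proportional to $y^{-1}$. Let $\Pi$ be the collection of the limits (\ref{Pi}).

\begin{lm}\label{pair}
Let $h\ge3$ be odd, and let $x$ be a general point of the divisor $\T_n$ of $\t_n$. Then the map
$$
X_\tau\dashrightarrow\P^h,\qquad b\mapsto[F_m(b):F_m(b-x)]_{m\in R_h\setminus I_h}
$$
is dominant.
\end{lm}
\begin{proof}
Let $h=3$ and $\phi:=f_3/f_4$, which is non-constant on $\T$ by lemma \ref{ftheta}. Since $F_3(b-x)/F_3(b)$ vanishes on $\T$, it is enough to show that $\phi(b)$ and $\phi(b-x)$ are algebraically independent on $\T$.

Suppose they are not. For general $b\in\T$, let $w$ be tangent at $b$ to the level curve of $\phi|_\T$. Then $\p_w\phi$ vanishes on $b-\T_n$. The sections $f_4^2\p_w\phi$, $w\ne0$, are non-zero because $X_\tau$ is simple, and they define a net. Among the components of its members we have found a two-dimensional family of pairwise linearly inequivalent divisors $b-\T_n$. This contradicts Bertini's theorem, by which the moving part of the net is either generically irreducible or composed with a pencil.

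Now we pass from $h$ to $h+2$. Write $b=(b',b'')\in\C^h\times\C^2$, and likewise for $x$. As $\la\to0$, the functions $\t$, $\t_n$ and the old $f_m$ tend to the same functions of $(\tau',b')$. The function $\la^{-2}f_c$ tends to a Laurent polynomial in the $e^{2\pi ib''_j}$ with exponents in $\{-1,0,1\}^2$. Its four corner terms come from $\vt_c$ alone, and their coefficients are non-zero multiples of $\t_n(2b'\pm b_1\pm b_2)$. So its logarithmic gradient in $b''$ takes two linearly independent values.

Choose $b'$ and $x'$ general with $\t_n(x')=0$. Then choose $b'',x''$ so that these logarithmic gradients at $b$ and at $b-x$ are independent. By induction the limit map has invertible, block triangular differential at $b$. The point $x$ is a limit of zeros of $\t_n$, so the lemma holds at some point of the universal theta divisor. As that divisor is irreducible, it holds at the general one.
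\end{proof}

\begin{prop}\label{finite}
For odd $h\ge3$ the map $\P grTh_{R_h}$ is generically finite. Moreover, for general $\tau'\in\H_h$ the map $\Pi$ is generically an immersion in the variables $b_1,b_2,q_1,q_2,y$, even if we omit the row $m_5$.
\end{prop}
\begin{proof}
For the second claim it suffices to show that the top terms in $y$, displayed in (\ref{Pi}), generate a field of transcendence degree $2h+3$. This field contains $u_1/u_2$, $\a/u_1$, $u_1W_\b$ and $u_1^3F_m(b_j)$. It therefore contains the following functions of $(b_1,b_2)$ alone:
$$
[W],\qquad[F_m(b_1):F_m(b_2)]_{m\in R_h\setminus I_h},\qquad F_3(b_1)/W_\b^3.
$$
Consider the divisor where $x:=b_1+b_2\in\T_n$. On it the last function vanishes, $[W]$ is the Gauss image of $x$, and $F_m(b_2)=-F_m(b_1-x)$. By lemma \ref{pair} the first two maps together are generically finite on this divisor. So the displayed functions have transcendence degree $2h$, and $u_1,u_2,\a$ add three.

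The first claim for $h+2$ follows from both claims for $h$, so it remains to treat $R_3$. Let $\varphi$ be an equation of the hypersurface in $\Gr(2,4)$ given by $R_2$, and $\nu:=d\varphi$. By (\ref{df}) and lemma \ref{two}, $\nu(G)$ is non-zero at $\eta_{45}$. By (\ref{P}) the residue field of $\K_{R_3}$ at $q=0$ contains $\K_{R_2}$, $f_3/f_4$ and $\t\nu(G)^3/f_3^4$, the last coming from $\varphi(P)^3/P_{3a}^4$. By lemma \ref{weddle}(b), $f_3/f_4$ is non-constant on $\T_6$, and the order of the last function along $\T_6$ is $-4$ modulo 3, hence non-zero. The residue field thus has transcendence degree five, and $\K_{R_3}$ has transcendence degree six.
\end{proof}

\begin{prop}\label{nodiv}
For odd $h\ge3$ and general $\tau$, the section $G\bmod T$ does not vanish on any divisor of $X_\tau$.
\end{prop}
\begin{proof}
Let $e_1\in\C^h$ be the first basis vector. We claim that for some $\tau$ and $b_0$ the vectors $\p P/\p\tau_{jk}$, $j\le k$, and $G(b)$ are linearly independent for all $b$ in the parallelogram $b_0+[0,1]e_1+[0,1]\tau e_1$.

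This is enough. The condition is open in $\tau$, so we may take $\tau$ general. The parallelogram is a 2-cycle with intersection number $\pm1$ with $\T$, and so it meets every divisor. The conclusion then extends to all general $\tau$ by semicontinuity.

For $h=2$ the claim follows from lemma \ref{weddle}(a). We pass from odd $h$ to $h+2$ by the degeneration above. We pass from 2 to 3 in the same way, with one new index and $\Pi=2q_1^3f(b_1)/\t(b_1)$. In both cases $\Pi$ is generically an immersion, by proposition \ref{finite} and lemma \ref{weddle}(b).

Let $k(m)\in\{0,1,2\}$ be the number of new indices $j$ with $\e_j=1$. Then $\la^{-k(m)}f_m$ converges, and the $\la^{-k(\b)}\psi_\b$ converge to a basis. Hence $G_{m\b}=O(\la^{k(m)-k(\b)})$. For old $m$ and $\b$, the covectors $G_m(b)$ and $\psi_\b$ differ from $G_m(\tau',b')$ and $\psi_\b(\tau')$ by $O(\la^4)$. So for old $m$ we get $G_{m\b}\to G_{m\b}(\tau',b')$ if $\b$ is old, and $G_{m\b}=O(\la^3)$ if $\b$ is new.

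Now divide each row $(m,\b)$ of the matrix $(dP,\ G(b))$ by the power of $\la$ occurring in $P_{m\b}$. The result converges, uniformly for bounded $b$, to
$$
\begin{pmatrix}dP(\tau')&0&G(\tau',b')\\ *&d\Pi&*\end{pmatrix}.
$$
The parallelogram at $(b_0,0)$ does not depend on $\la$, and projects onto the one for $\tau'$. By induction the limit has independent columns on it, and the claim follows for small $\la$.
\end{proof}

\section{Recovering the Kummer variety}
We will compute degrees by the following standard facts.

\begin{lm}\label{val}
Let $V$ be a smooth projective variety and $v$ a divisorial valuation of $\C(V)$. Let $\C\subset M\subset M'\subset\C(V)$ be fields, with $\C(V)$ finite over $M'$.

{\rm(a)} If $v$ has the same value group and residue field on $M$ as on $M'$, then $M'/M$ is finite. If moreover $v|_M$ has only one extension to $M'$, then $M=M'$.

{\rm(b)} Suppose that $\C(V)/M$ is finite and the residue field of $v|_M$ is not uniruled. Then every extension of $v|_M$ to $\C(V)$ is proportional to the order along a non-uniruled prime divisor of $V$.
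\end{lm}
\begin{proof}
In (a) finiteness follows by counting transcendence degrees, and the rest from the formula $[M':M]=\sum e_if_i$. In (b) an extension is divisorial, and its residue field is a finite extension of a non-uniruled field, so is not uniruled. By Abhyankar's theorem (\cite{ab}, \cite[VI.1.2]{ko}), a divisorial valuation whose center on a smooth variety has codimension at least two has ruled residue field.
\end{proof}

The proof of the next lemma uses a total degeneration, as in \cite{mu72}.

\begin{lm}\label{gauss}
For a general ppav of dimension $h\ge3$, the extension $\C(\T/\pm1)\supset\C(\P^{h-1})$ given by the Gauss map $\G$ has no proper intermediate fields.
\end{lm}
\begin{proof}
We show that the monodromy group is primitive. Let $\Lambda:=\Z^{h+1}/\Z(1,\dots,1)$, with generators $e_0,\dots,e_h$. For small $t\ne0$ consider the theta function, in multiplicative coordinates $w\in{\rm Hom}(\Lambda,\C^*)$,
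$$
\sum_{x\in\Lambda}t^{\sum_{i<j}(x_i-x_j)^2}w^x.
$$
Its Gauss map is $[\xi]$, where $\xi\in\Lambda\otimes\C$ is the same series with each term multiplied by $x$. We will find $h!$ simple points in a fiber, and finitely many loops acting on them. These persist under small changes of the period matrix, so they give a subgroup of the general monodromy group.

Let $\s=(\s_0,\dots,\s_h)$ be an ordering of $\{0,\dots,h\}$. A translation of $w$ changes the exponent of $t$ to $\sum_{k<l}d_{kl}(d_{kl}-1)$, where $d_{kl}:=x_{\s_k}-x_{\s_l}$. This is non-negative, and is zero only at the points $v_k:=e_{\s_0}+\dots+e_{\s_k}$. Put $w_k:=w^{v_k}$, so that $w_h=1$. At $t=0$ the divisor becomes $\sum w_k=0$, and on it
$$
\xi_{\s_k}-\xi_{\s_{k+1}}=w_k\qquad(k\bmod h+1).
$$
So for small $t$ the ordering $\s$ gives a single-valued sheet over any given compact set where the $\xi_i$ are distinct. Two orderings give the same sheet exactly when their simplices $\{v_k\}$ of dominant terms are translates, that is, when they differ by a rotation. We obtain $h!$ sheets, and $-1$ reverses the ordering. The sheets of $\T/\pm1$ are thus the Hamiltonian cycles of the complete graph on $\{0,\dots,h\}$.

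Take a small disc transversal to the hyperplane $\xi_i=\xi_j$ at a general point. Loops in this disc fix all cycles without the edge $ij$. For $\s=(i,j,\dots)$ put $w_0':=t^2w_1/w_0$, which is the term $x=e_j$. Since $d(d-1)\ge2|d|$ for $d<0$, both series are holomorphic in $t,w_0,w_0'$ and the non-zero variables $w_1,\dots,w_{h-1}$. At $t=0$ they equal $w_0'+\sum w_k$ and $w_0'e_j+\sum w_kv_k$.

Hence the conditions that the first series vanish and that $[\xi]$ lie in the disc define, near $w_0=w_0'=0$, a smooth surface with coordinates $w_0,w_0'$. On it the equation $w_0w_0'=t^2w_1$ defines an annulus, whose two ends lie on the sheets $(i,j,\dots)$ and $(j,i,\dots)$. So some loop in the disc takes the first of these sheets to the second.

Now take a block of the monodromy action with at least two cycles, and let $E$ be the set of edges common to all its cycles. If $ij\notin E$, the loops above fix a member of the block, and so preserve the block. The block is then closed under exchanging $i$ and $j$ when they are adjacent.

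If $E$ is non-empty, a cycle in the block has consecutive edges $ki\in E$ and $ij\notin E$. As there are at least four vertices, exchanging $i$ and $j$ destroys the edge $ki$, which is a contradiction. So $E$ is empty, and the block contains all cycles.
\end{proof}

\begin{lm}\label{theta}
For $h\ge3$ and general $\tau$, the maps $\G$ and $[f]$ generate $\C(\T/\pm1)$.
\end{lm}
\begin{proof}
Otherwise, by lemma \ref{gauss}, $[f]=[\Phi\circ\G]$ for a vector $\Phi$ of homogeneous polynomials without common factor. Since $\G$ is finite, $\Phi\circ\G$ vanishes on no divisor. So near $\eta_{12}$, in an affine chart of $\P^{h-1}$, we have $f|_\T=u\cdot\Phi\circ\G$ with $u$ holomorphic. But $\G$ is even, so $d\G(\eta_{12})=0$. Then $f|_\T$ has differential of rank at most one at $\eta_{12}$, contrary to lemma \ref{ftheta}.
\end{proof}

\begin{prop}\label{kummer}
Let $\tau\in\H_h$ be general and $X:=X_\tau$. Then $\C(X/\pm1)$ is generated by the ratios $f_m/f_3$ together with either of the following:

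{\rm(a)} if $h=2$ or $h$ is odd, the functions $\nu(G)/\nu'(G)$ and $\t\,\nu(G)^3/f_3^4$, where $\nu,\nu'$ are linear forms vanishing on $T$;

{\rm(b)} if $h\ge3$, the functions $\p_\b\rho/\p_{\b'}\rho$, $\rho^4$ and $\rho(\p_\b\rho)^3/F_3$, where $\rho=\t_{c'}/\t$ and $c'$ is any fixed even characteristic.

Moreover, suppose an automorphism of $\C(X/\pm1)$ fixes $[f]$, takes $[d\rho]$ for $c'$ to $[d\rho]$ for $c''$, and takes the other functions in {\rm(b)} for $c'$ to constant multiples of those for $c''$. Then $c'=c''$.
\end{prop}
\begin{proof}
For $h=2$ this is lemma \ref{weddle}(c). Let $h\ge3$, and let $M$ be the field generated. We apply lemma \ref{val} to $\ord_\T$. Its value group on $M$ is $\Z$: in (a) $\t\nu(G)^3/f_3^4$ has order one for general $\nu$, and in (b) the last two functions have orders $-4$ and $-3$.

The residue field of $M$ contains $[f]$, and we claim that it contains $\G$. In (b) this is the restriction of $[d\rho]$. In (a) we have $G|_\T=-4f\otimes d\t$. By proposition \ref{finite} the linear map $\xi\mapsto\bar e_5\otimes\xi\bmod T$ is injective. By lemma \ref{ftheta} so is $\xi\mapsto f(b)\otimes\xi\bmod T$ for general $b\in\T$. Thus $\G$ is a rational function of $[f]$ and $[G\bmod T]$.

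By lemma \ref{theta} the residue field is $\C(\T/\pm1)$. It is of general type, since $K_\T$ is ample, $\dim\T\ge2$, and the involution has isolated fixed points. So every extension of our valuation to $\C(X)$ comes from a prime divisor $\Delta\subset X$. In (a) all $\t\nu(G)^3/f_3^4$ vanish on $\Delta$, so $\Delta=\T$ by proposition \ref{nodiv}. In (b) $\rho^4$ has a pole on $\Delta$, so again $\Delta=\T$. Hence $M=\C(X/\pm1)$.

For the last claim, $\ord_\T$ is the only divisorial valuation with non-uniruled residue field at which $\rho^4$ has a pole. The automorphism therefore preserves it, and by lemma \ref{theta} acts trivially on its residue field. The function $(\rho(\p_\b\rho)^3/F_3)^4/\rho^{12}$ restricts on $\T$ to $(\t_{c'}(\p_\b\t)^3/f_3)^4$. So $\t_{c'}$ and $\t_{c''}$ cut the same divisor on $\T$. As ${\rm Pic}^0X\to{\rm Pic}\,\T$ is injective, $c'=c''$.
\end{proof}

\section{Generic injectivity of $\P grTh_S$}
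For $g\ge3$ and $\Gamma\subset\Gamma_g$ of finite index, Borel's theorem gives $H^1(\Gamma,\Q)=0$ and $H^2(\Gamma,\Q)=\Q$; see \cite{bo}, and \cite[Theorem 2]{ts} for this range of $g$. Consequently every effective divisor on $\A_g^{4,8}$ has a multiple that is the divisor of a modular form (compare \cite{pu}). Such divisors can then be detected at the boundary, in the spirit of Freitag \cite{fr2}.

\begin{lm}\label{triple}
For $g\ge3$ there is no divisor in $\A_g^{4,8}$ along which all $p_I$ with $I\subset S_{g-1}$ vanish to order at least three.
\end{lm}
\begin{proof}
Suppose $Z$ is such a prime divisor, and take a modular form whose divisor is a multiple of $Z$. Its leading coefficient in $q$ has a zero on $\H_h\times\C^h$, where $h=g-1$. Otherwise this coefficient would be a theta function of $b$ without zeros, hence independent of $b$. It would then be a modular form of positive weight on $\H_h$ without zeros, which Koecher's principle excludes.

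So the closure of $Z$ meets $\{q=0\}$ in a divisor $Z_0$. By (\ref{psi}) the functions
$$
(q^{-4}p_I)|_{q=0}=4\pi i\sum_{m\in I}\pm p_{I\setminus\{m\}}(\tau')\,\vt_m(b),\qquad I\subset S_h,
$$
all vanish to order at least three along $Z_0$.

For general $\tau'$ these functions span the same space as the $f_m$, of dimension at least three. But the sections of $4\T$ vanishing triply on a given divisor form a space of dimension at most one. So $Z_0$ is the preimage of a divisor in $\H_h$. Since the $\vt_m$ are independent, all Pl\"ucker coordinates of $S_h$ vanish triply along that divisor. This contradicts lemma \ref{two} if $h=2$, and the inductive hypothesis if $h\ge3$.
\end{proof}

\begin{prop}\label{main}
For all $g\ge2$ we have $\K_g\supset\E_g$.
\end{prop}
\begin{proof}
The case $g=2$ is lemma \ref{two}. Let $g=h+1\ge3$, and assume the statement for $h$, so that $Y_h$ is of general type by lemma \ref{gentype}. Put $\L:=\K_g\cap\E_g$. By lemma \ref{mult} this is the field of invariants of $\mu_4^{S_g}$ in $\K_g$. Let $v$ be the valuation of $\F_g$ given by the order in $q$. We apply lemma \ref{val}(a) to $\L\subset\E_g$.

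\smallskip
{\it Step 1: the value group and the residue field.} Let $\M$ be the function field of the family of Kummer varieties $X_{\tau'}/\pm1$ over $\H_h/\Gamma_{S_h}$. The group $\Gamma_{S_g}$ contains $\Gamma_{S_h}$. It also contains elements of $\Gamma_g(2)$ inducing $q\mapsto iq$, $b\mapsto-b$, and the translations of $b$ by periods. So on $\E_g$ the values of $v$ lie in $4\Z$, and the residues lie in $\M$. We show that $\L$ realizes all of them.

Let $P^\circ$ be the block of $P$ indexed by $S_h$. By induction an element of $\E_h$ is the restriction to $Y_h$ of a rational function $\varphi$ on the grassmannian. By averaging we can make $\varphi$ invariant under $\mu_4^{S_h}$. Then $\varphi(P^\circ)\in\L$ has the given element as its residue.

The group $\mu_4^{S_h}/\mu_4$ acts freely where all coordinates are non-zero. So the differentials $\nu=d\varphi$ of invariant functions $\varphi$ vanishing on $Y_h$ span the annihilator of $T$ at a general point. For these, (\ref{P}) gives
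$$
\varphi(P^\circ)=q^4\nu(G)/\t+O(q^8).
$$

Now consider the functions $P_{ma}/P_{3a}$ for $m\in S_h\setminus I_h$, together with
$$
\begin{array}{ll}
\varphi(P^\circ)/\varphi'(P^\circ),\quad\varphi(P^\circ)^3/P_{3a}^4&\text{if }g\in J,\\[1mm]
P_{c\b}/P_{c\b'},\quad P_{ca}^4,\quad P_{ca}P_{c\b}^3/P_{3a}&\text{if }g\notin J.
\end{array}
$$
Each of them transforms by a character of $\mu_4^{S_h}/\mu_4$, and so lies in $\L$ after multiplication by a Laurent monomial in $P^\circ$. By (\ref{P}) their residues are the functions of proposition \ref{kummer}, up to factors depending only on $\tau'$. Thus the residue field of $\L$ contains $\E_h$ and generates the function field of the general fiber, so it equals $\M$.

The value 4 is taken by $\varphi(P^\circ)$ or by $P_{c\b}^4$. In particular $\F_g/\L$ is finite. Note also that $v(\K_g^*)=\Z$, since $v(P_{3a})=3$.

\smallskip
{\it Step 2: every extension is a boundary divisor.} Let $v'$ be an extension of $v|_\L$ to $\F_g$. We must show that $v'=v$ on $\E_g$. Since $\K_g/\L$ is Galois with group induced by $\Gamma_{S_g}$, we may assume that $v'=v$ on $\K_g$.

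The residue field of $\K_g$ contains $\K_h$ and $\M$. A model of it is therefore fibered over $Y_h$, with fibers generically finite over Kummer varieties of dimension $h\ge2$. Neither the base nor the fibers are uniruled, so this field is not uniruled.

We apply lemma \ref{val}(b) to a smooth projective toroidal compactification of $\A_g^{4,8}$ \cite{amrt}. Its boundary divisors over cusps of torus rank at least two are birational to torus bundles with positive-dimensional fibers, and so are uniruled. If $v'$ came from a divisor $Z\subset\A_g^{4,8}$, then on $\K_g$ the valuation $\ord_Z$ would be a positive integer multiple of $v$. Since $v(p_I/p_{I_g})\ge3$ for $I\subset S_h$, this contradicts lemma \ref{triple}. So $v'$ comes from a boundary divisor of torus rank one. In other words, it is proportional to $\phi\mapsto v(\phi\circ\gamma^{-1})$ for some $\gamma\in\Gamma_g$.

\smallskip
{\it Step 3: $\ell_\gamma=\e_g$ on $S_g$.} By (\ref{P}) the limit of $U_{S_g}$ as $q\to0$ is the direct sum of $U_{S_h}(\tau')$ and a line in the remaining coordinates. Let $\bar U(\tau',b)$ be the limit of $U_{\gamma S_g}$. The valuations $v$ and $v'$ have the same center on the grassmannian. Hence, up to a constant diagonal matrix, projecting $\bar U$ to $\C^{S_h}$ gives a dominant rational map from the boundary divisor to $Y_h$. A variety of general type is not covered by non-constant images of abelian varieties. So this $h$-dimensional projection does not depend on $b$.

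The space $\bar U$ contains the leading coefficient in $q$ of the vector $(\p_{z_g}\t_{\gamma m}(\tau,0))_m$, which we read off from (\ref{fj}). Suppose first that $\ell_\gamma=0$ on $S_g$. Then the entries of this coefficient are non-zero multiples of $\vt_{(\gamma m)'}(b)$. By affine independence at most one pair of the $(\gamma m)'$ coincide. As $b$ varies, the projections then span a space of dimension at least $|S_h|-1>h$, which is impossible.

So $\ell_\gamma$ is not zero on $S_g$. The entries are now zero where $\ell_\gamma=0$, and are non-zero multiples of the linearly independent functions $\t_{(\gamma m)'}(b)$ where $\ell_\gamma=1$. A general point of $Y_h$ contains no coordinate vector, since no entry of $P$ vanishes. Therefore $\ell_\gamma=0$ on $S_h$, which settles the case $g\in J$.

If $g\notin J$ and $\ell_\gamma$ were equal to 1 at only one of $a_g,c_g$, then $\bar U$ would contain a coordinate vector. By (\ref{P}) the limit of $U_{S_g}$ contains none. So $\ell_\gamma=\e_g$ on $S_g$ in this case too.

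\smallskip
{\it Step 4: conclusion.} By (\ref{span}) and (\ref{ell}) we have $\ell_\gamma=\e_g+s\cdot\de$, with $s$ supported on $J$ and $s_g=0$. The group $\Gamma_g(2)$ is transitive on the primitive vectors with a given reduction modulo 2, so $v'|_{\E_g}$ depends only on $\ell_\gamma$. We may therefore replace $\gamma$ by
$$
\begin{pmatrix}1&0\\C&1\end{pmatrix},\qquad C:=se_g^t+e_gs^t,
$$
where $e_g$ is the last basis vector. If $g\in J$, this element lies in $\Gamma_{S_g}$, and so $v'=v$ on $\E_g$.

If $g\notin J$, then $\gamma$ fixes all $m\in S_g\setminus\{c_g\}$, with $\chi_m^2=1$ as in lemma \ref{mult}, and sends $c_g$ to $c_g+[s,0]$. Step 1 applies equally to $\gamma S_g$, with the even characteristic $c'=n+\mathsf e_h$ replaced by $c'':=c'+[s,0]$. Since $v=v'$ on $\L$, we get two identifications of the residue field of $\L$ with $\M$. They differ by an automorphism of $\M$ over $\E_h$, which on the general fiber satisfies the last hypothesis of proposition \ref{kummer}. So $c'=c''$, that is, $s=0$, and again $v'=v$ on $\E_g$.

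Lemma \ref{val}(a) now gives $\L=\E_g$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
For $g\ge3$ we take $S_g$ and use proposition \ref{main}. For $g=2$ we take any four characteristics and use lemma \ref{two}.

If $S$ determines the generic ppav, then $g(|S|-g)\ge N$, that is, $|S|\ge(3g+1)/2$. For even $g$ this is the asserted bound. For odd $g\ge5$ we must exclude equality. In that case $\P grTh_S$ is dominant, so $\K_S$ is a rational field containing $\C(\A_g)$. For $g\ge7$ this is impossible, because $\A_g$ is of general type \cite{mu83}. For $g=5$, lemma \ref{galois} shows that $\H_5/H_S$ is rational. But $2g-2=8$, so by (\ref{omega}) its smooth projective models carry a non-zero holomorphic $(N-1)$-form, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
Put $k:=g(2g+1)$. The group $\bar\Gamma:=\Gamma_g(2)/\pm\Gamma_g(4,8)$ acts faithfully on $\A_g^{4,8}$, and it acts on $U_S$ through the characters $\chi_m/\chi_{\tilde m}$, for $m,\tilde m\in S$. If $\P grTh_S$ is generically injective, then $\bar\Gamma$ embeds in $(\C^*)^{|S|-1}$, and so is generated by $|S|-1$ elements. It surjects onto $\Gamma_g(2)/\pm\Gamma_g(4)\cong\Z_2^{k-1}$. Hence $|S|\ge k$.

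Conversely, by the theorem of \cite{gsm} and by (\ref{chi2}), $\bar\Gamma$ is abelian of exponent four, and the $\chi_m/\chi_1$ for odd $m$ generate its character group. The group $\Gamma_g(4)/\Gamma_g(4,8)$ is generated by the translations $\tau_{jj}\mapsto\tau_{jj}+4$ and their transposes, which are squares in $\Gamma_g(2)$. So $\bar\Gamma$ modulo squares has dimension $k-1$ over $\Z_2$, and the same is true for its character group.

By lemma \ref{mult} the characters $\chi_m/\chi_1$, $m\in S_g\setminus\{m_1\}$, are independent over $\Z/4\Z$, and hence independent modulo squares. Completing them to a basis modulo squares, we get a set $S\supset S_g$ of $k$ odd characteristics whose characters generate the whole character group.

No $\ell_\gamma$ is constant on $S$, since otherwise the non-trivial element $t_\gamma\in\bar\Gamma$ would act by a scalar. So $S$ affinely spans $\Z_2^{2g}$. Therefore $\Gamma_S=\Gamma_g(2)$ and $H_S=\pm\Gamma_g(4,8)$. Proposition \ref{main} and lemma \ref{galois} now give $\K_S=\F_g$.
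\end{proof}

\begin{thebibliography}{DFGPS17}
\bibitem[Ab56]{ab}{\it S. Abhyankar,} On the valuations centered in a local domain, Amer. J. Math. {\bf 78} (1956), 321--348.
\bibitem[Ar872]{ar}{\it S. Aronhold,} Sur les vingt-huit tangentes doubles d'une courbe du quatri\`eme degr\'e, Nouv. Ann. (2) {\bf 11} (1872), 438--443.
\bibitem[AMRT10]{amrt}{\it A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai,} Smooth compactifications of locally symmetric varieties, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[Be19]{be}{\it J. Bernatska,} General derivative Thomae formula for singular half-periods, arXiv:1904.09333.
\bibitem[Bo81]{bo}{\it A. Borel,} Stable real cohomology of arithmetic groups II, Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 21--55.
\bibitem[CS03a]{cs1}{\it L. Caporaso, E. Sernesi,} Recovering plane curves from their bitangents, J. Algebraic Geom. {\bf 12} (2003), 225--244.
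\bibitem[CS03b]{cs2}{\it L. Caporaso, E. Sernesi,} Characterizing curves by their odd theta-characteristics, J. Reine Angew. Math. {\bf 562} (2003), 101--135.
\bibitem[DFGPS17]{dfgps}{\it F. Dalla Piazza, A. Fiorentino, S. Grushevsky, S. Perna, R. Salvati Manni,} Vector-valued modular forms and the Gauss map, Doc. Math. {\bf 22} (2017), 1063--1080.
\bibitem[Fr83a]{fr}{\it E. Freitag,} Siegelsche Modulfunktionen, Grundlehren Math. Wiss. 254, Springer, 1983.
\bibitem[Fr83b]{fr2}{\it E. Freitag,} Die Irreduzibilit\"at der Schottkyrelation (Bemerkung zu einem Satz von J. Igusa), Arch. Math. {\bf 40} (1983), 255--259.
\bibitem[FP82]{fp}{\it E. Freitag, K. Pommerening,} Regul\"are Differentialformen des K\"orpers der Siegelschen Modulfunktionen, J. Reine Angew. Math. {\bf 331} (1982), 207--220.
\bibitem[GH11]{gh}{\it S. Grushevsky, K. Hulek,} Principally polarized semi-abelic varieties of small torus rank, and the Andreotti--Mayer loci, arXiv:1103.1858.
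\bibitem[GSM04]{gsm}{\it S. Grushevsky, R. Salvati Manni,} Gradients of odd theta functions, J. Reine Angew. Math. {\bf 573} (2004), 45--59.
\bibitem[GSM06]{gsm2}{\it S. Grushevsky, R. Salvati Manni,} Theta functions of arbitrary order and their derivatives, J. Reine Angew. Math. {\bf 590} (2006), 31--43.
\bibitem[Ig72]{ig}{\it J.-I. Igusa,} Theta functions, Grundlehren Math. Wiss. 194, Springer, 1972.
\bibitem[Ko96]{ko}{\it J. Koll\'ar,} Rational curves on algebraic varieties, Springer, 1996.
\bibitem[MM64]{mm}{\it T. Matsusaka, D. Mumford,} Two fundamental theorems on deformations of polarized varieties, Amer. J. Math. {\bf 86} (1964), 668--684.
\bibitem[Mu72]{mu72}{\it D. Mumford,} An analytic construction of degenerating abelian varieties over complete rings, Compositio Math. {\bf 24} (1972), 239--272.
\bibitem[Mu83]{mu83}{\it D. Mumford,} On the Kodaira dimension of the Siegel modular variety, Lecture Notes in Math. 997, Springer, 1983, 348--375.
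\bibitem[Pu12]{pu}{\it A. Putman,} The Picard group of the moduli space of curves with level structures, Duke Math. J. {\bf 161} (2012), 623--674.
\bibitem[SM83]{sm83}{\it R. Salvati Manni,} On the nonidentically zero Nullwerte of Jacobians of theta functions with odd characteristics, Adv. in Math. {\bf 47} (1983), 88--104.
\bibitem[SM87]{sm87}{\it R. Salvati Manni,} Holomorphic differential forms of degree $N-1$ invariant under $\Gamma_g$, J. Reine Angew. Math. {\bf 382} (1987), 74--84.
\bibitem[Th870]{th}{\it J. Thomae,} Beitrag zur Bestimmung von $\vartheta(0,0,\dots,0)$ durch die Klassenmoduln algebraischer Functionen, J. Reine Angew. Math. {\bf 71} (1870), 201--222.
\bibitem[Ts19]{ts}{\it B. Tshishiku,} Borel's stable range for the cohomology of arithmetic groups, arXiv:1904.04902.
\end{thebibliography}
\end{document}
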